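\documentclass[a4paper,centertags,oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\db}{\overline\partial}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathscr D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
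\numberwithin{equation}{section}

\begin{document}
\title[Szeg\H{o} kernel asymptotics on Levi-flat CR manifolds]
{Szeg\H{o} kernel asymptotics on Levi-flat CR manifolds by integration along the leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a positive CR line bundle on an orientable compact Levi-flat CR manifold.
We give a short proof of the asymptotic expansions of Hsiao and Marinescu for the
Szeg\H{o} projection of $L^k$ and for its microlocal cut-offs. We show that, up to an
error $O(k^{-\infty})$ in Sobolev norms, the projection is an integral operator along
the leaves. The proof needs no parametrix for the Kohn Laplacian and no theory of
Fourier integral operators. The embedding theorem of Ohsawa and Sibony follows as well.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction and statement of the main results}\label{s-intro}

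A Levi-flat CR manifold is foliated by complex manifolds. When it is compact, its
function theory is largely the study of those sections of a positive line bundle $L$,
and of its powers $L^k$, which are holomorphic on every leaf. Ohsawa and Sibony
\cite{OS00,Oh12} proved that for large $k$ such sections give a projective embedding of
any prescribed finite smoothness; see Deroin \cite{Der08} for laminations.
Adachi \cite{Ad14} showed that infinite smoothness cannot always be achieved. The
obstacle is that the tangential Cauchy--Riemann equations say nothing about derivatives
across the leaves.

In spite of this, Hsiao and Marinescu \cite{HM17} obtained a full asymptotic expansion of
the Szeg\H{o} projection of $L^k$, analogous to the Bergman kernel expansion of Catlin
and Zelditch \cite{Ca99,Ze98}. They construct a parametrix for the Kohn Laplacian by the
heat equation method of Menikoff and Sj\"ostrand \cite{MS78}, in a class of operators of
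type $(\frac12,\frac12)$, and analyse it with the complex stationary phase calculus of
Melin and Sj\"ostrand \cite{MS75}. They then reach the true projection through a Sobolev
estimate from \cite{OS00} and elliptic regularization. Recently Hsiao and Yang
\cite{HY26} found the leading scaling limit, in the sense of distributions, in any CR
codimension. We know of no proof of the full expansion other than that of \cite{HM17}.

The purpose of this paper is to prove the theorems of \cite{HM17} without these tools.
Our main ingredients are integration by parts, Borel's lemma, the Hahn--Banach theorem and
interpolation of Sobolev spaces.

The following setting is fixed throughout. Let $(X,T^{1,0}X)$ be an orientable compact
Levi-flat CR manifold of dimension $2n-1$, $n\geq2$. It carries a Riemannian metric whose
Hermitian extension $\langle\,\cdot\,|\,\cdot\,\rangle$ makes $T^{1,0}X$ orthogonal to
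$T^{0,1}X$; the volume form is $dv_X$. Let $\omega_0$ be a real $1$-form of length one
annihilating the leaves, and let $T$ be the unit normal field with $\omega_0(T)=-1$.
Let $(L,h)$ be a Hermitian CR line bundle. For a CR frame $s$ of $L$ over an open set
$D\subset X$ write $|s|_h^2=e^{-2\phi}$. The curvature $R^L$ is the Hermitian form on
$T^{1,0}X$ whose matrix in holomorphic coordinates on the leaves is
$(\phi_{j\bar l})=(\pr^2\phi/\pr z_j\pr\ol z_l)$. We assume that $R^L$ is positive
definite, and write $\det R^L_x$ for the product of its eigenvalues with respect to
$\langle\,\cdot\,|\,\cdot\,\rangle$.

The \emph{Szeg\H{o} projection} $\Pi_k$ is the orthogonal projection of $L^2(X,L^k)$ onto
the kernel of the tangential Cauchy--Riemann operator $\db_{b,k}$, taken in the sense of
distributions. Its localization on $D$ is
\[
\Pi_{k,s}=U_{k,s}^{-1}\Pi_kU_{k,s},\qquad U_{k,s}f=fe^{k\phi}s^k .
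\]
Distribution kernels are taken with respect to $dv_X$. The remaining notation is explained
in Section~\ref{s-prelim}. The first result concerns regularity.

\begin{thm}\label{t-reg}
For every $m\in\Z$ there is $N_m$ such that $\Pi_k$ is bounded on $H^m(X,L^k)$ for
$k\geq N_m$. For every $\ell\in\N_0$ and all sufficiently large $k$, the map
$\Pi_k:\cC^\infty(X,L^k)\to\cC^\ell(X,L^k)$ is continuous and has infinite dimensional
range.
\end{thm}

The second result describes $\Pi_k$ as $k\to\infty$. We regard $\db_b\phi$ as a $1$-form
vanishing on $T^{1,0}X\oplus\C T$, and put
\[
\eta_0(x,u)=u\,\omega_0(x)-2\im\db_b\phi(x)\in T^*_xX,\qquad x\in D,\ u\in\R .
\]

\begin{thm}\label{t-szego}
For every $m\in\Z$ there is $N_m$ such that the following hold for $k\geq N_m$.
\begin{enumerate}
\item[(i)] If $\chi,\widetilde\chi\in\cC^\infty(X)$ have disjoint supports, then
$\widetilde\chi\,\Pi_k\chi=O(k^{-\infty}):H^m(X,L^k)\to H^m(X,L^k)$.
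\item[(ii)] $\Pi_{k,s}-S_k=O(k^{-\infty}):H^m_{\rm comp}(D)\to H^m_{\rm loc}(D)$, where
the continuous operator $S_k:\cC^\infty_0(D)\to\cC^\infty(D)$ does not depend on $m$ and
has the kernel
\begin{equation}\label{e-Sk}
S_k(x,y)=\int_\R e^{ik\psi(x,y,u)}\sigma(x,y,k)\,du .
\end{equation}
\end{enumerate}
The amplitude satisfies
\[
\sigma(x,y,k)\sim\sum_{j\geq0}k^{n-j}\sigma_j(x,y)\ \text{ in }S^n_{\rm loc}(1;D\times D),
\qquad \sigma_0(x,x)=\tfrac12\pi^{-n}\det R^L_x .
\]
The phase $\psi\in\cC^\infty(D\times D\times\R)$ satisfies
\begin{equation}\label{e-psi}
\begin{gathered}
\psi(x,x,u)=\pr_u\psi(x,x,u)=0,\qquad d_x\psi(x,x,u)=-d_y\psi(x,x,u)=\eta_0(x,u),\\
\im\psi(x,y,u)>0\ \text{ if }x\neq y,\qquad
|d_y\psi|\geq|u|\ \text{ on }D\times D\times\R .
\end{gathered}
\end{equation}
\end{thm}

Taking $m=\ell+n$, we see that both errors are $O(k^{-\infty})$ as operators from
$\cC^\infty$, respectively $\cC_0^\infty$, to $\cC^\ell$. This gives
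\cite[Theorem 1.2]{HM17}. In addition, no derivatives are lost, the amplitude is
independent of $u$, and the approximate projector is exactly \eqref{e-Sk}.

The kernel \eqref{e-Sk} is singular. To obtain an expansion in $\cC^\ell$ one cuts off the
high frequencies. Suppose that $D$ carries coordinates. As in \cite{HM17}, an operator
$\cA_kf(x)=\int A_k(x,y)f(y)\,dy$ on $D$, properly supported uniformly in $k$, is called
\emph{good} if
\begin{equation}\label{e-good}
A_k(x,y)=\Big(\frac k{2\pi}\Big)^{2n-1}\int e^{ik\langle x-y,\eta\rangle}
\alpha(x,\eta,k)\,d\eta+O(k^{-\infty})\quad\text{in }\cC^\infty(D\times D).
\end{equation}
Here $\alpha\sim\sum_{j\geq0}k^{-j}\alpha_j$ in $S^0_{\rm loc}(1;T^*D)$, and for some
$M>0$ the functions $\alpha$ and $\alpha_j$ vanish where the Riemannian length $|\eta|$ is
at least $M/2$. The main theorem is the following \cite[Theorem 1.3]{HM17}.

\begin{thm}\label{t-main}
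Let $\cA_k$ be good. For every $\ell\in\N_0$ there is $N_\ell$ such that for
$k\geq N_\ell$ the kernel of $\Pi_{k,s}\cA_k$ belongs to $\cC^\ell(D\times D)$, and
\[
(\Pi_{k,s}\cA_k)(x,y)=\int_\R e^{ik\psi(x,y,u)}a(x,y,u,k)\,du+O(k^{-\infty})
\quad\text{in }\cC^\ell(D\times D).
\]
Here $\psi$ is the phase of Theorem~\ref{t-szego},
$a\sim\sum_{j\geq0}k^{n-j}a_j$ in $S^n_{\rm loc}(1;D\times D\times(-M,M))$, and
\[
a_0(x,x,u)=\tfrac12\pi^{-n}\det R^L_x\;\alpha_0\big(x,\eta_0(x,u)\big).
\]
The functions $a$ and $a_j$ vanish for $|u|\geq3M/4$ and are properly supported in
$(x,y)$. They have compact support if $\alpha$ and the $\alpha_j$ vanish for $x$ outside
a fixed compact set.
\end{thm}

\begin{rem}
Two conventions should be compared with \cite{HM17}. First, with our normalization of
$R^L$ the constant $\frac12\pi^{-n}$ is the one printed there. If $R^L$ denotes instead the
Chern curvature $(2\phi_{j\bar l})$, as in the local computations of \cite{HM17}, the
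constant must read $(2\pi)^{-n}$. Second, \cite{HM17} writes
$a\in\cC_0^\infty(D\times D\times(-M,M))$. By the formula for $a_0$, compactness in
$(x,y)$ cannot hold for every good operator, so we have made the supports explicit.
\end{rem}

Finally, we recover the theorem of Ohsawa and Sibony \cite{OS00,Oh12}, which is
\cite[Theorem 1.4]{HM17}.

\begin{thm}\label{t-emb}
For every $\ell\in\N$ and all sufficiently large $k$ there are CR sections
$s_0,\dots,s_N\in\cC^\ell(X,L^k)$ such that $[s_0:\dots:s_N]:X\to\C\mathbb P^N$ is an
embedding.
\end{thm}

The proof of Theorems~\ref{t-szego} and~\ref{t-main} has three steps. First, on each
plaque we write down an approximate Bergman kernel, with the transversal variable as a
parameter. This is the construction of Berman, Berndtsson and Sj\"ostrand \cite{BBS08};
we prove it in full, in a form that requires neither almost analytic changes of variables
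nor holomorphy in the first variable. Together with the Bochner--Kodaira inequality it
approximates $\Pi_k$ in the $L^2$ operator norm. Second, we show that $\Pi_k$ is bounded
on Sobolev spaces by solving a single symmetric first order equation. That a large
curvature term absorbs commutators is an idea of Kohn \cite{Ko73}, also underlying
\cite{OS00}, and existence by estimates in negative norms is the method of Lax
\cite{La55}. Third, interpolation between these two facts controls all derivatives of the
error, the transversal ones included. The integral over $u$ in \eqref{e-Sk} is then
nothing but the Fourier representation of the Dirac measure on a plaque.

Section~\ref{s-prelim} fixes notation. Section~\ref{s-gap} contains the $L^2$ estimate
and Section~\ref{s-local} the local construction. Theorem~\ref{t-reg} is proved in
Section~\ref{s-reg}, Theorems~\ref{t-szego} and~\ref{t-main} in Section~\ref{s-asy}, and
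Theorem~\ref{t-emb} in Section~\ref{s-emb}.

\section{Preliminaries}\label{s-prelim}

We recall the language of symbols, choose charts adapted to the foliation, and define
Sobolev norms that behave uniformly in $k$.

\subsection{Semi-classical notation}
We write $a\sim\sum_jk^{m-j}a_j$ in $S^m_{\rm loc}(1;W)$ if, for each $N$, every derivative
of $a-\sum_{j<N}k^{m-j}a_j$ is $O(k^{m-N})$ locally uniformly on $W$. The symbol
$O(k^{-\infty})$ means $O(k^{-N})$ for all $N$. Estimates in $\cC^\ell(W)$ are locally
uniform. Estimates for operators $H^m_{\rm comp}\to H^m_{\rm loc}$ refer to the norm after
multiplication on both sides by fixed compactly supported cut-offs.

Borel's lemma \cite[Theorem 1.2.6]{Ho83} says that a formal power series whose
coefficients are smooth functions of a parameter is the Taylor series of a smooth function.
Likewise, every sequence of smooth functions $a_j$ has an asymptotic sum. We also use two
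elementary facts.
\begin{enumerate}
\item[(F1)] If $\im\varphi\geq c|\zeta|^2$ with $c>0$, and $g=O(|\zeta|^N)$, then
$e^{ik\varphi}g=O(k^{-N/2})$.
\item[(F2)] If smooth functions $g_k$ are $O(k^{-\infty})$ in $\cC^0$, and each of their
derivatives grows at most polynomially in $k$, locally uniformly, then $g_k=O(k^{-\infty})$
in $\cC^\infty$.
\end{enumerate}
The second follows from the interpolation inequalities between the $\cC^\ell$ norms.
We fix $\kappa\in\cC_0^\infty((-1,1),[0,1])$ with $\kappa=1$ on $[-\frac12,\frac12]$.

\subsection{Foliated charts}
Put $d=n-1$. By the complex Frobenius theorem \cite{Ni57}, $X$ is covered by charts
$(z,t)\in\C^d\times\R$ in which $T^{0,1}X$ is spanned by the $\pr/\pr\ol z_j$. We call
them \emph{foliated}; the \emph{plaques} are the sets $t=\text{const}$. Changes of foliated
chart preserve the plaques locally and are holomorphic on them. If $d\lambda$ is Lebesgue
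measure, the Riemannian volume of the leaves is
\begin{equation}\label{e-vol}
dv_\cF=2^d\det\big(\langle\pr_{z_j}|\pr_{z_l}\rangle\big)\,d\lambda(z).
\end{equation}
We identify sections of $L^k$ over $D$ with functions by means of $U_{k,s}$. Then
\begin{equation}\label{e-dbar}
\db_{b,k}=\db_b+k\,\db_b\phi\wedge{},
\end{equation}
where $\db_b$ is the $\db$-operator of the leaves. In particular $\db_{b,k}^2=0$.

\subsection{Sobolev norms}
The projection $\Pi_k$ does not depend on the fibre metric on forms of positive degree. We
therefore give $(0,q)$-forms the metric induced by $R^L$, and keep $dv_X$ as the volume
form. The $L^2$ product and norm are written $(\,\cdot\,|\,\cdot\,)$ and $\norm\cdot$.

As in \cite{Ze98}, let $\widehat X$ be the unit circle bundle of $L^*$, with fibre angle
$\vartheta$. Let $E$ be the pull-back to $\widehat X$ of the bundle of $(0,\bullet)$-forms.
The map $fe^{k\phi}s^k\mapsto fe^{ik\vartheta}$ identifies $L^k$-valued forms with the
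$k$-th Fourier mode of the sections of $E$. Replacing $k$ by $-i\pr_\vartheta$ in
\eqref{e-dbar}, we see that all the $\db_{b,k}$ are restrictions of one first order
differential operator on $\widehat X$.

Choose an $S^1$-invariant metric on $\widehat X$ with volume $dv_X\,d\vartheta/2\pi$, and
an invariant unitary connection $\nabla$ on $E$ preserving the degree. Put
\[
\Lambda=(1+\nabla^*\nabla)^{1/2},\qquad\norm v_m=\norm{\Lambda^mv},\qquad m\in\Z .
\]
The operator $\Lambda$ preserves modes and degrees, so these norms define
$H^m(X,L^k)$ and the corresponding spaces of forms. On sections supported in a fixed
compact part of a chart, $\norm f_m$ is equivalent, uniformly in $k$, to the $L^2$ norm of
$(k^2+|\xi|^2)^{m/2}\hat f(\xi)$. It thus agrees with the usual Sobolev norm up to powers
of $k$, which do not affect any $O(k^{-\infty})$ statement. Recall that
$H^{\ell+n}\subset\cC^\ell$. If $\norm R_m$ denotes the norm of an operator $R$ on $H^m$,
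then
\begin{equation}\label{e-interp}
\norm f_m^2\leq\norm f_0\norm f_{2m},\qquad\norm R_m^2\leq\norm R_0\norm R_{2m}.
\end{equation}
The first inequality is Cauchy--Schwarz. The second is the three lines theorem applied to
$\Lambda^zR\Lambda^{-z}$.

\section{The spectral gap}\label{s-gap}

In this section we prove the Bochner--Kodaira inequality for the formally self-adjoint
operator
\[
\cD=\db_{b,k}+\db_{b,k}^{\,*}
\]
on $L^k$-valued forms of all degrees; compare \cite{OS00} and \cite[Section 5]{HM17}. We
then modify $\cD$ in degree zero so that it becomes bounded below. We write $v_q$ for the
component of degree $q$ of a form $v$, and $v_+=v-v_0$.

\begin{lem}\label{l-gap}
For $k$ large, $\norm{\cD v}^2\geq k\norm v^2$ for all smooth $v$ with $v_0=0$.
\end{lem}

\begin{proof}
In a foliated chart take an orthonormal frame $Z_j=\sum_ac_{ja}\pr_{\ol z_a}$ of
$T^{0,1}X$, so that $\sum_{a,b}c_{ja}\ol c_{lb}\,\phi_{b\bar a}=\delta_{jl}$. Let
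$\epsilon_j$ be exterior multiplication by the $j$-th element of the dual frame. Let
$W_j=Z_j+kZ_j\phi$ act on the coefficients of forms in this frame. Up to terms of order
zero independent of $k$,
\[
\cD=\sum_j(\epsilon_jW_j+\epsilon_j^*W_j^*),\qquad W_j^*=-\ol Z_j+k\ol Z_j\phi .
\]
Call \emph{remainder} any operator $\sum_j(a_jW_j+a_j'W_j^*)+a''$ whose matrix
coefficients are smooth and independent of $k$. We have
\[
[\pr_{\ol z_a}+k\phi_{\bar a},\,\pr_{\ol z_b}+k\phi_{\bar b}]=0,\qquad
[\pr_{\ol z_a}+k\phi_{\bar a},\,-\pr_{z_b}+k\phi_b]=2k\phi_{b\bar a}.
\]
Hence $[W_j,W_l]$ and $[W_j,W_l^*]-2k\delta_{jl}$ are remainders. The anticommutation
relations of the $\epsilon_j$ and $\epsilon_j^*$ now give
\[
\cD^2=\sum_jW_j^*W_j+2k\sum_j\epsilon_j\epsilon_j^*+\mathcal R
\]
with a remainder $\mathcal R$, and $\sum_j\epsilon_j\epsilon_j^*$ multiplies a form by its
degree. Let $v$ be supported in a fixed compact part of the chart, with $v_0=0$. Moving the
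$W_j^*$ in $\mathcal R$ to the other side of the inner product, we get
\[
|(\mathcal Rv\,|\,v)|\leq C\norm v\Big(\norm v+\sum_j\norm{W_jv}\Big)
\leq\sum_j\norm{W_jv}^2+C'\norm v^2 .
\]
Therefore $\norm{\cD v}^2\geq(2k-C')\norm v^2$. For general $v$ take real cut-offs with
$\sum_i\chi_i^2=1$, supported in charts. Since $\sum_i\chi_i[\cD,\chi_i]=0$, we have
$\sum_i\norm{\cD\chi_iv}^2=\norm{\cD v}^2+\sum_i\norm{[\cD,\chi_i]v}^2$. The operators
$[\cD,\chi_i]$ are of order zero and independent of $k$, and the lemma follows.
\end{proof}

Define a formally self-adjoint operator $B$ by
\begin{equation}\label{e-B}
Bv=\cD v+\mu v_0,\qquad\mu=\sqrt{k/2}.
\end{equation}

\begin{lem}\label{l-B}
For $k$ large, $\norm{Bv}\geq\mu\norm v$ for all forms $v\in H^1$.
\end{lem}

\begin{proof}
By density we may assume $v$ smooth. Since $\cD^2$ preserves the degree,
\[
\norm{Bv}^2=\norm{\cD v_+}^2+\norm{\db_{b,k}v_0}^2
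+2\mu\re(v_1\,|\,\db_{b,k}v_0)+\mu^2\norm{v_0}^2 .
\]
The first term is at least $2\mu^2\norm{v_+}^2$ by Lemma~\ref{l-gap}. The sum of the next
two is at least $-\mu^2\norm{v_1}^2$.
\end{proof}

\section{The approximate Szeg\H{o} projector}\label{s-local}

Following \cite{BBS08}, we now construct an integral operator along the plaques which
almost reproduces CR sections and whose adjoint has almost CR values.

We consider functions of pairs $(x,p)$, with $p$ near $x$ on the plaque of $x$. In a
foliated chart we write $x=(z,t)$ and $p=(z+\zeta,t)$, and use $(x,\zeta)$ as coordinates.
A function is \emph{flat} if it vanishes to infinite order at $\zeta=0$. We put
$\zeta\cdot G=\sum_j\zeta_jG_j$, and $\pr_\zeta$ denotes the holomorphic derivatives.

\subsection{The phase}
Both the phase and the amplitude come from the following division.

\begin{lem}\label{l-div}
Every smooth function $g(x,\zeta)$ can be written on its domain as
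$g=g^\flat+\zeta\cdot G$, with $g^\flat$ and $G$ smooth and $\pr_\zeta g^\flat$ flat.
\end{lem}

\begin{proof}
In the Taylor series of $g$ in $(\zeta,\ol\zeta)$, the monomials containing some $\zeta_j$
add up to $\zeta\cdot\widehat G$ for a formal series $\widehat G$. Choose $G$ with Taylor
series $\widehat G$ by Borel's lemma, and put $g^\flat=g-\zeta\cdot G$.
\end{proof}

Apply the lemma to $\phi(p)$ in each chart, and patch the results by a partition of unity
in $x\in D$. This gives a function $\widetilde\phi(x,p)$ such that, in every foliated
chart and for small $\zeta$,
\begin{equation}\label{e-theta}
\pr_\zeta\widetilde\phi\ \text{ is flat},\qquad
2\phi(p)-2\widetilde\phi(x,p)=\zeta\cdot\theta(x,\zeta)
\end{equation}
for some smooth $\theta$. Indeed, both properties survive the patching, because a change of
chart replaces $\zeta$ by a holomorphic function of $\zeta$ vanishing at $0$. Define
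$\varphi$ by
\begin{equation}\label{e-phi}
i\varphi(x,p)=2\widetilde\phi(x,p)-\phi(x)-\phi(p)=\phi(p)-\phi(x)-\zeta\cdot\theta .
\end{equation}
The Taylor series of $\widetilde\phi$ consists of the terms of the series of $\phi(p)$ that
involve only $\ol\zeta$. Hence
\begin{equation}\label{e-taylor}
\re\varphi=2\im\sum_j\phi_{\bar j}(x)\ol\zeta_j+O(|\zeta|^2),\qquad
\im\varphi=\sum_{j,l}\phi_{j\bar l}(x)\zeta_j\ol\zeta_l+O(|\zeta|^3).
\end{equation}
Let $H=(\pr\theta_j/\pr\ol\zeta_l)$. Differentiating \eqref{e-theta} gives
$H(x,0)=(2\phi_{j\bar l}(x))$.

\subsection{The amplitude}

\begin{prop}\label{p-local}
Let $V\subset D$ be a foliated chart and $\chi\in\cC_0^\infty(V)$. For every sufficiently
small $\delta>0$ there is a symbol $b\sim\sum_jk^{d-j}b_j$, supported in
$\{x\in\supp\chi,\ |\zeta|\leq\delta\}$, with $b_0(x,x)=\pi^{-d}\chi(x)\det R^L_x$, such
that the operator
\begin{equation}\label{e-Q}
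Q_kf(x)=\int e^{ik\varphi(x,p)}\,b(x,p,k)f(p)\,dv_\cF(p),
\end{equation}
viewed as acting on sections of $L^k$ over $X$, has the following properties.
\begin{enumerate}
\item[(a)] $\norm{Q_kf-\chi f}\leq O(k^{-\infty})\norm f$ for all CR sections $f$ of class
$\cC^1$.
\item[(b)] $\norm{\db_{b,k}Q_k^*f}\leq O(k^{-\infty})\norm f$ for all smooth sections $f$.
\item[(c)] For each $m\in\Z$, the norm $\norm{Q_k}_m$ grows at most polynomially in $k$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\delta$ so small that, for $x$ near $\supp\chi$ and $|\zeta|<2\delta$, we have
$p\in V$, the matrix $H$ is invertible, and $\im\varphi\geq c|\zeta|^2$. Write
$dv_X=\varrho\,d\lambda\,dt$, $\kappa_\delta=\kappa(|\zeta|/\delta)$, and
$\dv Y=\sum_l\pr Y_l/\pr\ol\zeta_l$.

Starting from $r_0=\det H$, define functions $\beta_j$ and $r_j$ by Lemma~\ref{l-div}:
\begin{equation}\label{e-rec}
\frac{r_j}{\varrho(p)}=\beta_j+\zeta\cdot G_j,\quad\pr_\zeta\beta_j\text{ flat},\qquad
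r_{j+1}=\dv\big(\varrho(p)H^{-1}G_j\big).
\end{equation}
Let $\beta\sim\sum_jk^{-j}\beta_j$, and put
\[
Q_kf(x)=\int K(x,\zeta)f(p)\varrho(p)\,d\lambda(\zeta),\qquad
K=\chi(x)\Big(\frac k\pi\Big)^de^{ik\varphi}\beta\,\kappa_\delta .
\]
This has the form \eqref{e-Q}. The value of $b_0(x,x)$ follows from \eqref{e-vol} and
$\varrho(x)\beta_0(x,0)=\det(2\phi_{j\bar l}(x))$.

\smallskip
(a) Fix $x\in\supp\chi$. The function $F=e^{k\phi(p)}f(p)$ is holomorphic in $\zeta$. For
an amplitude $g$ put, in view of \eqref{e-phi},
\[
I(g)=\int e^{ik\varphi}g\,f\kappa_\delta\,d\lambda
=e^{-k\phi(x)}\int e^{-k\zeta\cdot\theta}g\,F\kappa_\delta\,d\lambda,\qquad
\mathcal M=\int_{|\zeta|\leq\delta}|f(p)|\,d\lambda .
\]
We write $\simeq$ for equality up to $O(k^{-\infty})\mathcal M$, uniformly in $x$ and $f$.
If we integrate a divergence against $F\kappa_\delta$ by parts, only $\kappa_\delta$ is
differentiated. Its derivatives are supported where $|\zeta|\geq\delta/2$, and there
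$|e^{ik\varphi}|\leq e^{-ck\delta^2/4}$. Since
$\dv(e^{-k\zeta\cdot\theta}Y)=e^{-k\zeta\cdot\theta}(\dv Y-k\,\zeta\cdot HY)$, it follows
that
\begin{equation}\label{e-ibp}
I(\zeta\cdot HY)\simeq k^{-1}I(\dv Y)
\end{equation}
for every fixed smooth $Y$. We claim also that
\begin{equation}\label{e-repro}
k^dI(\det H)\simeq\pi^df(x).
\end{equation}
To see this we use the deformation of \cite[Proposition 2.1]{BBS08}. For $\rho\geq0$ let
\[
\Theta=k\theta+\rho\ol\zeta,\qquad\Omega_\rho=e^{-\zeta\cdot\Theta}\det(kH+\rho I).
\]
Let $C_{jl}$ be the cofactors of the matrix $kH+\rho I=(\pr\Theta_j/\pr\ol\zeta_l)$. They
satisfy $\sum_l\pr C_{jl}/\pr\ol\zeta_l=0$, because a wedge product of the forms
$\db_\zeta\Theta_i$ is $\db_\zeta$-closed. Consequently
\[
\pr_\rho\Omega_\rho=e^{-\zeta\cdot\Theta}\Big(\sum_jC_{jj}-|\zeta|^2\det(kH+\rho I)\Big)
=\sum_l\frac\pr{\pr\ol\zeta_l}\Big(e^{-\zeta\cdot\Theta}\sum_jC_{jl}\ol\zeta_j\Big).
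\]
Put $J(\rho)=e^{-k\phi(x)}\int\Omega_\rho F\kappa_\delta\,d\lambda$. Integration by parts
gives
\[
|J'(\rho)|\leq C(k+\rho)^{d-1}e^{-(ck+\rho)\delta^2/4}\mathcal M .
\]
Now $J(0)=k^dI(\det H)$, and the substitution $\zeta\mapsto\zeta/\sqrt\rho$ shows that
$J(\rho)\to\pi^df(x)$ as $\rho\to\infty$. Integrating $J'$ over $[0,\infty)$ proves
\eqref{e-repro}.

By \eqref{e-rec} and \eqref{e-ibp}, $I(r_j)\simeq I(\varrho\beta_j)+k^{-1}I(r_{j+1})$.
Hence for every $N$
\[
\pi^df(x)\simeq k^dI\Big(\varrho\sum_{j<N}k^{-j}\beta_j\Big)+k^{d-N}I(r_N).
\]
As $|I(g)|\leq\mathcal M\sup|g|$, we conclude that $Q_kf(x)\simeq\chi(x)f(x)$. Squaring,
applying Cauchy--Schwarz to $\mathcal M$ and integrating in $x$ gives (a).

\smallskip
(b) We have $Q_k^*f(p)=\int\ol K\,f(x)\varrho(x)\,d\lambda(z)$, where $x$ runs over the
plaque of $p$. By \eqref{e-dbar}, the components of $\db_{b,k}Q_k^*f$ are given by the same
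integral with $K$ replaced by
\[
\big(\pr_{\zeta_j}+k\phi_j(p)\big)K=\chi(x)\Big(\frac k\pi\Big)^de^{ik\varphi}
\Big(2k\,\beta\kappa_\delta\,\pr_{\zeta_j}\widetilde\phi
+\pr_{\zeta_j}(\beta\kappa_\delta)\Big).
\]
The functions $\pr_\zeta\widetilde\phi$, $\pr_\zeta\kappa_\delta$ and all
$\pr_\zeta\beta_i$ are flat. So this kernel is uniformly $O(k^{-\infty})$ by (F1), and
Cauchy--Schwarz gives (b).

\smallskip
(c) For fixed $\zeta$, the map $f\mapsto K(x,\zeta)\,(f\varrho)(z+\zeta,t)$ is a
translation followed by multiplication by a compactly supported function of $x$. Each
derivative of that function grows at most polynomially in $k$, uniformly in $\zeta$. Now
integrate over $|\zeta|\leq\delta$.
\end{proof}

\section{Regularity of the Szeg\H{o} projection}\label{s-reg}

We obtain $\Pi_kf$ as the degree zero part of the solution of $Bv=\mu f$, with $B$ as in
\eqref{e-B}, and deduce Theorem~\ref{t-reg}.

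\begin{thm}\label{t-sob}
For every $m\in\Z$ there is $N_m$ such that $\norm{\Pi_k}_m\leq2$ for $k\geq N_m$.
Moreover, for $k$ large and all $f\in\cC^\infty(X,L^k)$,
\begin{equation}\label{e-horm}
\norm{f-\Pi_kf}\leq\mu^{-1}\norm{\db_{b,k}f}.
\end{equation}
\end{thm}

\begin{proof}
By \eqref{e-interp} and the self-adjointness of $\Pi_k$, it suffices to treat even
$m\geq2$. Then $\Lambda^m$ is an elliptic differential operator on $\widehat X$ with scalar
principal symbol, and it preserves degrees. So $[B,\Lambda^m]=[\cD,\Lambda^m]$ is the
restriction of a differential operator of order at most $m$ that does not depend on $k$.
Therefore $[B,\Lambda^m]\Lambda^{-m}$ has $L^2$ norm at most a constant $C_m$ independent
of $k$. By taking adjoints, so does $\Lambda^{-m}[B,\Lambda^m]$. Since
\[
\Lambda^{-m}B=\big(B+\Lambda^{-m}[B,\Lambda^m]\big)\Lambda^{-m},
\]
Lemma~\ref{l-B} gives, for all smooth forms $w$ and as soon as $\mu\geq2C_m$,
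\[
\norm{Bw}_{-m}\geq(\mu-C_m)\norm w_{-m}\geq\tfrac12\mu\norm w_{-m}.
\]
Let $f\in H^m(X,L^k)$. The functional $Bw\mapsto\mu(w\,|\,f)$ is well defined and bounded
by $2\norm f_m\norm{Bw}_{-m}$. By the Hahn--Banach theorem there is a form $v\in H^m$ with
\[
Bv=\mu f,\qquad\norm v_m\leq2\norm f_m .
\]
In degrees $0$ and $1$ this equation reads
\[
\mu(f-v_0)=\db_{b,k}^{\,*}v_1,\qquad\db_{b,k}v_0+\db_{b,k}^{\,*}v_2=0 .
\]
Recall that $v$ is an $H^1$ limit of smooth forms. The two terms of the second equation are
therefore orthogonal, so $\db_{b,k}v_0=0$. For the same reason, the first equation shows
that $f-v_0$ is orthogonal to $\Ker\db_{b,k}$. Thus $v_0=\Pi_kf$, and
$\norm{\Pi_kf}_m\leq2\norm f_m$. Finally $B(f-v)=\db_{b,k}f$, so \eqref{e-horm} follows
from Lemma~\ref{l-B}.
\end{proof}

To see that there are many CR sections we use peak sections, as in \cite{Ti90}. Take a
foliated chart centred at $x_0\in X$ and a CR frame $s$, and put
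\[
q(z,t)=\phi(0,t)+2\sum_j\phi_j(0,t)z_j+\sum_{j,l}\phi_{jl}(0,t)z_jz_l .
\]
If $\delta$ is small, then $c|z|^2\leq\phi-\re q\leq C|z|^2$ for $|z|,|t|\leq\delta$. For a
smooth CR function $g$ on the chart define the global section
\begin{equation}\label{e-peak}
f_g=g\,e^{kq}\,\kappa(|z|/\delta)\,\kappa(t/\delta)\,s^k .
\end{equation}
In $\db_{b,k}f_g$ only the factor $\kappa(|z|/\delta)$ is differentiated. Hence
$\db_{b,k}f_g$ is exponentially small in $k$.

\begin{proof}[Proof of Theorem~\ref{t-reg}]
Boundedness and continuity follow from Theorem~\ref{t-sob} and the inclusion
$H^{\ell+n}\subset\cC^\ell$. For $g=g(t)\in\cC_0^\infty((-\delta/2,\delta/2))$ we have
\[
\norm{\db_{b,k}f_g}\leq Ce^{-c'k}\norm g_{L^2},\qquad
\norm{f_g}\geq c'k^{-d/2}\norm g_{L^2},
\]
with positive constants independent of $g$ and $k$. By \eqref{e-horm}, the linear map
$g\mapsto\Pi_kf_g$ is injective for all large $k$.
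\end{proof}

\section{Asymptotic expansion of the Szeg\H{o} kernel}\label{s-asy}

We first compare $\Pi_k$ with the operators $Q_k$. We then rewrite the result as an
oscillatory integral and compose it with $\cA_k$.

\subsection{Comparison with the approximate projector}

\begin{thm}\label{t-leaf}
For every $m\in\Z$ there is $N_m$ such that, for all $\chi$ and $Q_k$ as in
Proposition~\ref{p-local},
\[
\norm{\chi\Pi_k-Q_k}_m=O(k^{-\infty}),\qquad k\geq N_m .
\]
\end{thm}

\begin{proof}
Write
\[
Q_k-\chi\Pi_k=(Q_k-\chi)\Pi_k+Q_k(I-\Pi_k).
\]
For large $k$, $\Pi_k$ maps smooth sections to CR sections of class $\cC^1$. So the first
term has $L^2$ norm $O(k^{-\infty})$ by Proposition~\ref{p-local}(a). The adjoint of the
second term is $(I-\Pi_k)Q_k^*$, which has $L^2$ norm $O(k^{-\infty})$ by \eqref{e-horm}
and Proposition~\ref{p-local}(b). On the other hand, $\norm{Q_k-\chi\Pi_k}_{2m}$ grows at
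most polynomially, by Theorem~\ref{t-sob} and Proposition~\ref{p-local}(c). Now apply
\eqref{e-interp}.
\end{proof}

\subsection{The phase function $\psi$}
Every point $y$ near $x$ can be written uniquely as $y=\exp(\tau T)p$, with $\tau$ small
and $p$ near $x$ on the plaque of $x$. Both $p$ and $\tau$ are smooth functions of $(x,y)$.
Near the diagonal of $D\times D$ put
\begin{equation}\label{e-psi0}
\psi^0(x,y,u)=\varphi(x,p)+u\tau+i\tau^2 .
\end{equation}
Writing $T_y$ for $T$ acting in $y$, we have $T_y\tau=1$ and $T_y\,\varphi(x,p)=0$, so
$T_y\re\psi^0=u$. With \eqref{e-taylor} this gives $d_y\psi^0(x,x,u)=-\eta_0(x,u)$. Since
$\psi^0$ vanishes on the diagonal, $d_x\psi^0(x,x,u)=\eta_0(x,u)$. Also
$\im\psi^0=\im\varphi+\tau^2$ is locally comparable to the squared distance from $x$ to
$y$. Thus \eqref{e-psi} holds near the diagonal.

Our amplitudes will be supported there. To have \eqref{e-psi} on all of $D\times D$, we
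extend $\psi^0$ as follows. Let $g>0$ be a Morse function on $X$, and $\Sigma$ its finite
set of critical points. Extend $\re\varphi(x,p)$ and $\tau$ from a neighbourhood of the
diagonal to real smooth functions $\Phi$ and $\widetilde\tau$ on $D\times X$, in such a way
that
\[
T_y\Phi=0,\qquad T_y\widetilde\tau=1
\]
on an open set $\cU$ containing the diagonal and $D\times\Sigma$. For $x$ near a given
point $x_0$ this is possible because it prescribes the functions only for $y$ in disjoint
small neighbourhoods of the points of $\Sigma\cup\{x_0\}$. A partition of unity in $x$
preserves the conditions.

Choose a smooth $\gamma(x)>0$ with $\gamma(x)|dg(y)|\geq1$ for $(x,y)\notin\cU$. Choose a
cut-off $0\leq\chi_0(x,y)\leq1$, equal to $1$ near the diagonal, and supported in the part
of $\cU$ where $\psi^0$ is defined and $\im\psi^0>0$ for $x\neq y$. Set
\[
\psi=\Phi+u\widetilde\tau+i\chi_0\im\psi^0+i(1-\chi_0)(1+u^2)\gamma(x)g(y).
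\]
Then $\psi=\psi^0$ near the diagonal, and $\im\psi>0$ off the diagonal. On $\cU$ we have
$T_y\re\psi=u$, and outside $\cU$ we have $|d_y\im\psi|\geq1+u^2$. This proves
\eqref{e-psi}.

\begin{proof}[Proof of Theorem~\ref{t-szego}]
(i) By a partition of unity we may assume that $\widetilde\chi$ is supported in a foliated
chart on which $L$ has a CR frame. Construct $Q_k$ for $\widetilde\chi$, with $\delta$ so
small that $Q_k\chi=0$. Then $\widetilde\chi\,\Pi_k\chi=(\widetilde\chi\,\Pi_k-Q_k)\chi$,
and Theorem~\ref{t-leaf} applies.

(ii) Take a locally finite cover of $D$ by foliated charts $V_i\Subset D$, and a partition
of unity $\chi_i\in\cC_0^\infty(V_i)$. Let $Q_k^i$ and $b^i$ be given by
Proposition~\ref{p-local} for $\chi_i$ and $\delta_i$. Put
\[
\sigma(x,y,k)=\frac k{2\pi}\sum_ib^i(x,p,k)\,\kappa(\tau/\delta_i).
\]
We choose $\delta_i$ so small that the $i$-th term has compact support in the interior of
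the part of $V_i\times V_i$ where $\psi=\psi^0$. Then $\sigma$ is a properly supported
symbol of order $n$, and $\sigma_0(x,x)=\frac12\pi^{-n}\det R^L_x$.

To apply \eqref{e-Sk} to $f\in\cC_0^\infty(D)$, one integrates first in $y$ and then in
$u$. Use $(p,\tau)$ as coordinates for $y$. Since $T$ is a unit normal,
$dv_X=dv_\cF\,d\tau$ at $\tau=0$. By \eqref{e-psi0} and the Fourier inversion formula
\[
\frac k{2\pi}\int_\R\Big(\int e^{iku\tau}G(\tau)\,d\tau\Big)du=G(0),
\]
we find that $S_k=\sum_iQ_k^i$ exactly. In particular $S_k$ maps $\cC_0^\infty(D)$
continuously to $\cC^\infty(D)$, and (ii) follows from Theorem~\ref{t-leaf}.
\end{proof}

\subsection{Composition with a good operator}
From now on $D$ carries the coordinates of \eqref{e-good}. On compact subsets of
$D\times D\times\R$ we have $\im\psi\geq c|x-y|^2$. For an amplitude $g(x,y',\eta,k)$ put
\[
I_g(x,y,u)=\Big(\frac k{2\pi}\Big)^{2n-1}\iint
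e^{ik(\psi(x,y',u)+\langle y'-y,\eta\rangle)}g(x,y',\eta,k)\,dy'd\eta .
\]
The next lemma is a special case of the complex stationary phase expansion of \cite{MS75}.
For our phase it follows directly from Taylor's formula.

\begin{lem}\label{l-wkb}
Let $g\sim\sum_jk^{-j}g_j$. Assume that, for $x$ in any compact set, $g$ and the $g_j$ are
supported in a fixed compact set of $(y',\eta)$. Then there is a symbol
$a\sim\sum_jk^{-j}a_j$ with $a_0(x,x,u)=g_0(x,x,\eta_0(x,u))$ such that
\[
I_g=e^{ik\psi(x,y,u)}a(x,y,u,k)+O(k^{-\infty})\quad\text{in }\cC^\infty(D\times D\times\R).
\]
If $g$ and the $g_j$ vanish for $y'$ near $x_0$, then every $a_j$ vanishes to infinite
order at the points $(x_0,x_0,u)$.
\end{lem}

\begin{proof}
By (F2) it suffices to estimate the error in $\cC^0$. Since
$|I_g|\leq Ck^{2n-1}\sup|g|$, we may treat the terms of the expansion of $g$ one at a time.
So assume that $g$ does not depend on $k$. Let $(x,y,u)$ vary in a compact set, and write
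\[
\psi(x,y,u)=\langle x-y,\eta_0\rangle+\psi_2(y),\qquad\psi_2(y)=O(|x-y|^2).
\]
For every multi-index $\beta$ and every smooth function $G$,
\begin{equation}\label{e-conj}
(ik^{-1}\pr_y)^\beta(e^{ik\psi_2}G)=e^{ik\psi_2}\sum_{j\leq|\beta|}k^{-j}L_{\beta,j}G,
\end{equation}
where $L_{\beta,j}$ is a differential operator whose coefficients vanish at $y=x$ to order
at least $|\beta|-2j$. This follows by induction, because conjugation by $e^{ik\psi_2}$
turns $ik^{-1}\pr_y$ into $-\pr_y\psi_2+ik^{-1}\pr_y$, and $\pr_y\psi_2=O(|x-y|)$. By (F1),
the expression \eqref{e-conj} is $O(k^{-|\beta|/2})$.

Substitute $\eta=\eta_0+\xi$. Then
\[
e^{-ik\langle x-y,\eta_0\rangle}I_g=\Big(\frac k{2\pi}\Big)^{2n-1}\int\Big(\int
e^{ik\langle y'-y,\xi\rangle}e^{ik\psi_2(y')}g(x,y',\eta_0+\xi)\,dy'\Big)d\xi .
\]
Expand in $\xi$:
\[
g(x,y',\eta_0+\xi)=\sum_{|\beta|<N}\xi^\beta G_\beta(y')
+\sum_{|\beta|=N}\xi^\beta R_\beta(y',\xi).
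\]
The $R_\beta$ have fixed compact support in $y'$, and their $y'$-derivatives are bounded
uniformly in $\xi$. Integration by parts and the bound for \eqref{e-conj} give
\[
\int e^{ik\langle y',\xi\rangle}e^{ik\psi_2(y')}R_\beta(y',\xi)\,dy'
=O\big((1+\sqrt k|\xi|)^{-N-2n}\big).
\]
So the second sum contributes $O(k^{2n-1-N/2})$. By Fourier inversion, the term
$\xi^\beta G_\beta$ contributes $(ik^{-1}\pr_y)^\beta(e^{ik\psi_2}G_\beta)$. Thus
\[
I_g=e^{ik\psi}\sum_{|\beta|<N}\ \sum_{j\leq|\beta|}k^{-j}L_{\beta,j}G_\beta
+O(k^{2n-1-N/2}).
\]
For fixed $j$, the order of vanishing of $L_{\beta,j}G_\beta$ at $y=x$ tends to infinity
with $|\beta|$. By Borel's lemma there is a smooth $a_j$ whose Taylor series at $y=x$ is
that of $\sum_\beta L_{\beta,j}G_\beta$. Let $a\sim\sum_jk^{-j}a_j$. By (F1), replacing the
double sum by $a$ costs $O(k^{-N/2})$. As $N$ is arbitrary, the expansion follows. Finally,
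$a_0(x,x,u)=G_0(x)=g(x,x,\eta_0)$, and the last assertion is clear from the construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Write $dv_X=\varrho(y)\,dy$. The kernel of $\Pi_{k,s}\cA_k$ is
$\varrho(y)^{-1}\big(\Pi_{k,s}A_k(\cdot,y)\big)(x)$. The map $y\mapsto A_k(\cdot,y)$ is
smooth with values in $H^{\ell+n}_{\rm comp}(D)$, and locally in $y$ each of its
derivatives grows at most polynomially in $k$. By Theorem~\ref{t-szego}(ii) with
$m=\ell+n$, the kernel of $\Pi_{k,s}\cA_k$ is therefore of class $\cC^\ell$ and differs
from that of $S_k\cA_k$ by $O(k^{-\infty})$ in $\cC^\ell(D\times D)$. By
Proposition~\ref{p-local}(c), the remainder in \eqref{e-good} contributes $O(k^{-\infty})$
as well. What is left is
\begin{equation}\label{e-left}
\varrho(y)^{-1}\int_\R I_g(x,y,u)\,du,\qquad
g=\sigma(x,y',k)\,\alpha(y',\eta,k)\,\varrho(y').
\end{equation}

Let $\Psi$ be the phase of $I_g$. On the support of $g$ we have $\psi=\psi^0$ and
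$|\eta|\leq M/2$, so
\[
T_{y'}\Psi=u+\eta(T)+2i\tau,\qquad|\eta(T)|\leq M/2 .
\]
Hence $|T_{y'}\Psi|\geq|u|/4$ for $|u|\geq2M/3$, while the higher $T_{y'}$-derivatives of
$\Psi$ do not involve $u$. Repeated integration by parts along $T$ shows that, for such
$u$, the function $I_g$ and all its derivatives in $(x,y)$ are $O((k|u|)^{-N})$ for every
$N$. We may therefore insert in \eqref{e-left} a cut-off $\chi_1(u)$ equal to $1$ for
$|u|\leq2M/3$ and to $0$ for $|u|\geq3M/4$.

Now apply Lemma~\ref{l-wkb} to $k^{-n}g$, and multiply the resulting symbol by
$k^n\chi_1(u)/\varrho(y)$. This gives the required expansion, with
\[
a_0(x,x,u)=\chi_1(u)\,\sigma_0(x,x)\,\alpha_0(x,\eta_0(x,u)).
\]
The factor $\chi_1$ can be dropped here, since $|\eta_0(x,u)|\geq|u|$.

It remains to arrange the supports. By (F1) and (F2) we may multiply $a$ by any cut-off in
$(x,y)$ that equals $1$ near the diagonal, and we choose one that is properly supported. If
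$\alpha$ and the $\alpha_j$ vanish for $x$ outside a compact set $K$, the last assertion of
Lemma~\ref{l-wkb} shows that the cut-off need only equal $1$ near $\{(x,x):x\in K\}$. It
can then be taken with compact support.
\end{proof}

\section{The Kodaira embedding theorem}\label{s-emb}

The embedding theorem needs only Theorem~\ref{t-sob} and the sections \eqref{e-peak}. The
argument is the classical one, in which local sections are corrected by a $\db$-estimate,
as in \cite{OS00,Ti90}.

\begin{proof}[Proof of Theorem~\ref{t-emb}]
Fix $x_0\in X$, and let $g$ be one of the CR functions $1,z_1,\dots,z_d,t$. By
\eqref{e-horm}, $\norm{f_g-\Pi_kf_g}$ is exponentially small. By Theorem~\ref{t-sob},
$\norm{f_g-\Pi_kf_g}_{2(\ell+n)}$ grows at most polynomially. So by \eqref{e-interp} there
is $\varepsilon>0$ such that, for $k$ large,
\[
\Pi_kf_g\in\cC^\ell(X,L^k),\qquad\Pi_kf_g-f_g=O(e^{-\varepsilon k})\ \text{ in }\cC^1 .
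\]
Choose a coordinate ball $U$ about $x_0$, independent of $k$, on which the cut-offs in
\eqref{e-peak} equal $1$ and $|f_1|_{h^k}\geq e^{-\varepsilon k/2}$. Then $\Pi_kf_1$ has no
zeros on $U$ for large $k$, and $\Pi_kf_g/\Pi_kf_1\to g$ in $\cC^1$, uniformly on $U$. As
$U$ is convex, these quotients define an injective immersion $U\to\C^n$ for large $k$.
Cover $X$ by finitely many such balls $U_i$.

The set $Z=(X\times X)\setminus\bigcup_i(U_i\times U_i)$ is compact and does not meet the
diagonal. For $(x_0,y_0)\in Z$ take the sections $f$ and $f'$ given by \eqref{e-peak} with
$g=1$ at $x_0$ and at $y_0$, with $\delta$ so small that their supports are disjoint.
Choose balls $U\ni x_0$ and $U'\ni y_0$ as above, with a common $\varepsilon$. For large
$k$ we have $|\Pi_kf'|<|\Pi_kf|$ on $U$ and $|\Pi_kf|<|\Pi_kf'|$ on $U'$. So these two
sections separate every point of $U$ from every point of $U'$. Finitely many of the sets
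$U\times U'$ cover $Z$.

The finitely many sections obtained in these two steps have no common zero. For all large
$k$ they define an injective $\cC^\ell$ immersion of the compact manifold $X$ into a
projective space, that is, an embedding.
\end{proof}

\end{document}
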